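\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\co}{\operatorname{co}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[The uniform estimate and the domain]{Optimal dependence on the domain in the uniform estimate for the complex Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32W20; Secondary: 35B45, 35J96.}
\keywords{Complex Monge-Amp\`ere equation; uniform estimate; rearrangement.}

\begin{document}

\begin{abstract}
We determine how the uniform estimate for the complex Monge-Amp\`ere equation depends on the volume of the domain $\Om\subset\C^n$, $n\ge2$. For right-hand sides in $L^p$, the scale invariant estimate holds on convex domains and fails in general. The loss is exactly the power $1-\frac1n$ of $\log(|\co\Om|/|\Om|)$, where $\co\Om$ is the convex hull. Our bound is optimal for every distribution of the right-hand side, up to a factor depending only on $n$.
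\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a bounded domain in $\C^n$, $n\ge 2$. We study the size of pluri-subharmonic solutions to
\begin{equation}\label{cMA}
\begin{cases}
(dd^cu)^n=f\,d\mu & \text{in }\Om,\\
u=\varphi & \text{on }\p\Om.
\end{cases}
\end{equation}
Here $f\geq 0$, $\mu$ is the Lebesgue measure, and $dd^c=\frac{i}{\pi}\p\bar\p$, so that $(dd^c\log|z|)^n=\delta_0$. We write $|E|=\mu(E)$, and $p^*$ for the exponent conjugate to $p\in(1,\infty]$.

Ko\l odziej \cite{K} proved that $u$ is bounded in terms of $\|f\|_{L^p}$ for every $p>1$. The case $p\ge2$ had been obtained earlier by comparison with the real Monge-Amp\`ere equation \cite{CP}. Proofs by PDE methods were found by Wang, Wang and Zhou \cite{WWZ2} and, on K\"ahler manifolds, by Guo, Phong and Tong \cite{GPT}. The estimate of \cite[Theorem 1.2]{WWZ2} also records the size of the domain. For smooth solutions on a smooth, strictly pseudo-convex domain it reads
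\begin{equation}\label{old}
|\inf_\Om u|\le|\inf_{\p\Om}\varphi|+C\|f\|_{L^p(\Om)}^{\frac1n}|\Om|^{\delta},\qquad 0<\delta<\frac1{np^*},
\end{equation}
where $C$ depends on $n$, $p$, $\delta$ and $\operatorname{diam}\Om$.

At the excluded value $\delta=\frac1{np^*}$, the inequality is invariant under dilations. It is natural to ask whether it holds there, with a constant independent of the diameter. The answer is yes for $n=1$, by symmetrization \cite{T}. It is also yes for convex $\Om$ and $p\ge2$, by the comparison in \cite{CP} and Alexandrov's estimate. In general one can insert a volume-capacity inequality into Ko\l odziej's iteration; see \cite{ACKPZ}, and \cite{DWWZ} for a recent version with the best coefficient in the exponent. This reaches the endpoint at the price of a full factor $\log((\operatorname{diam}\Om)^{2n}/|\Om|)$. Berman and Berndtsson \cite{BB1} showed that Schwarz symmetrization can increase the Monge-Amp\`ere energy, so the planar argument does not carry over.

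We show that the endpoint estimate is false and find its optimal replacement. For a bounded open set $\Om$, let $\cP(\Om)=\mathcal{PSH}(\Om)\cap C(\bar\Om)$, and let $\cP_0(\Om)$ consist of the functions in $\cP(\Om)$ vanishing on $\p\Om$. Let $\co\Om$ be the convex hull, and put
$$
L=L(\Om)=\log\frac{|\co\Om|}{|\Om|},\qquad\text{so that}\qquad 0\le L\le\log\frac{(\operatorname{diam}\Om)^{2n}}{|\Om|}.
$$
Throughout, $C_n$ and $c_n$ are positive constants depending only on $n$, which may change from line to line.

\begin{theo}\label{Lp}
Let $\Om\subset\C^n$ be a bounded open set and $1<p\le\infty$. If $u\in\cP(\Om)$ and $(dd^cu)^n\le f\,d\mu$, then
\begin{equation}\label{ue}
\inf_{\p\Om}u-\inf_\Om u\le C_n\,(p^*)^{\frac1n}(p^*+L)^{1-\frac1n}\,\|f\|_{L^p(\Om)}^{\frac1n}\,|\Om|^{\frac1{np^*}}.
\end{equation}
\end{theo}

This implies \eqref{old} for every $\delta<\frac1{np^*}$. On convex domains it gives the endpoint for all $p>1$. It is a special case of an estimate for arbitrary densities. Let $f^*$ be the decreasing rearrangement of $f\in L^1(\Om)$ on $(0,V)$, where $V=|\Om|$, and set
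\begin{equation}\label{IJ}
F(t)=\int_0^tf^*,\qquad I=\int_0^{V}F(t)\,\frac{dt}t,\qquad J=\int_0^{V}F(t)^{\frac1n}\,\frac{dt}t .
\end{equation}
Thus $F(t)$ is the supremum of $\int_Ef\,d\mu$ over the sets $E\subset\Om$ with $|E|\le t$.

\begin{theo}\label{gen}
Let $\Om\subset\C^n$ be a bounded open set. If $u\in\cP(\Om)$ and $(dd^cu)^n\le f\,d\mu$ with $f\in L^1(\Om)$, then
\begin{equation}\label{ue2}
\inf_{\p\Om}u-\inf_\Om u\le C_n\Big(J+L^{1-\frac1n}I^{\frac1n}\Big).
\end{equation}
\end{theo}

On a fixed domain, a bound in terms of $J$ is essentially contained in Ko\l odziej's method. The point of \eqref{ue2} is the dependence on $\Om$. Note that $I$ is, up to a constant, Talenti's bound for the Poisson equation in the plane. The next theorem shows that both estimates are optimal in all parameters simultaneously.

\begin{theo}\label{sharp}
Let $V>0$, $\Lambda\ge0$, and let $f^*\ge0$ be a non-increasing integrable function on $(0,V)$ with $J<\infty$. There exist a smooth, star-shaped, strictly pseudo-convex domain $\Om$ of volume $V$, contained in a ball of volume $e^\Lambda V$, and a function $f$ on $\Om$ with rearrangement $f^*$, such that the solution to \eqref{cMA} with $\varphi=0$ satisfies
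\begin{equation}\label{low}
\|u\|_{L^\infty(\Om)}\ge c_n\Big(J+\Lambda^{1-\frac1n}I^{\frac1n}\Big).
\end{equation}
For each $p\in(1,\infty]$ there is a bounded $f^*\not\equiv0$ for which this gives
\begin{equation}\label{lowp}
\|u\|_{L^\infty(\Om)}\ge c_n\,(p^*)^{\frac1n}(p^*+\Lambda)^{1-\frac1n}\,\|f\|_{L^p(\Om)}^{\frac1n}\,|\Om|^{\frac1{np^*}}.
\end{equation}
\end{theo}

In particular \eqref{old} fails at $\delta=\frac1{np^*}$, for every $n\ge2$ and every $p$. Even when $f\equiv1$, $\varphi=0$ and $|\Om|=1$, the solution can be arbitrarily large. We do not determine the best value of the dimensional constant $C_n$.

Theorem \ref{sharp} concerns the worst domain of a given size. Among convex domains we can find the order of the best constant for each individual domain. A complex ellipsoid is the image of a ball under an invertible complex affine map. Let $\nu(z)$ be the supremum of the volumes of the complex ellipsoids in $\Om$ centered at $z$, and let $\nu(\Om)=\sup_\Om\nu\le|\Om|$.

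\begin{theo}\label{convex}
Let $\Om$ be a bounded convex domain and $1<p\le\infty$. If $u\in\cP_0(\Om)$ and $(dd^cu)^n=f\,d\mu$, then
\begin{equation}\label{cv1}
\|u\|_{L^\infty(\Om)}\le C(n,p)\,\|f\|_{L^p(\Om)}^{\frac1n}\,\nu(\Om)^{\frac1{np^*}}.
\end{equation}
If $1<p<2$, then moreover
\begin{equation}\label{cv2}
|u(z)|\le C(n,p)\,\|f\|_{L^p(\Om)}^{\frac1n}\,\nu(z)^{\frac1{np^*}}\qquad\text{for all }z\in\Om.
\end{equation}
For every $\Om$ and $z$, each of these inequalities is reversed for a suitable $f\not\equiv 0$, with $c_n$ in place of $C(n,p)$.
\end{theo}

The main step in the proof of Theorem \ref{gen} is Proposition \ref{slice}. We rearrange $u$ on each complex line parallel to the $z_n$-axis and take pluri-subharmonic envelopes in the other variables. Outside a set of arbitrarily small measure, this bounds $u$ from below by a function of $n-1$ variables whose energy is at most $C_nI$. No logarithm is lost at this step, because the isoperimetric inequality in the plane involves only areas. The loss comes from the remaining $n-1$ variables, which explains the exponent $\frac{n-1}{n}$.

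The other ingredients have precedents. Passing from an energy bound in dimension $n-1$ to a volume bound in dimension $n$ goes back to \cite{ACKPZ}, and was made into an induction in \cite{BB2}; those papers restrict $u$ to hyperplanes. For a fixed ambient manifold, a decay of the type \eqref{decay} under an entropy bound appears in \cite{DGL}. The iteration over level sets is of the kind used in \cite{K,CW,WWZ2}. For Theorem \ref{convex} we combine an affine normalization in the manner of Frankel \cite{F} with a localization at a contact point, as in B\l ocki's proof of the uniform estimate in the Calabi-Yau theorem \cite{B05}.

Section 2 contains the energy estimate. In Section 3 we prove Theorems \ref{Lp} and \ref{gen}, together with the corresponding Sobolev and stability inequalities. Theorem \ref{sharp} is proved in Section 4, and Theorem \ref{convex} in Section 5.

\section{The energy estimate}

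Write $z=(z',z_n)\in\C^{n-1}\times\C$ and $E_{z'}=\{z_n:(z',z_n)\in E\}$. Functions of $z'$ are also regarded as functions of $z$. For a bounded open set $G\subset\C^m$ and $w\in\cP_0(G)$, put
$$\cE(w)=\int_G(-w)(dd^cw)^m.$$
Besides the comparison principle \cite{BT1,BT2}, we use four standard facts.

(a) If $U\subset\C^n$ is bounded and open, $u,v\in\cP(U)$, $u\le v$ in $U$ and $u=v$ on $\p U$, then
$$\int_Udd^cu\wedge(dd^cv)^{n-1}\le\int_U(dd^cu)^n.$$
Indeed, by Stokes' theorem equality holds with $\max(u,v-\epsilon)$ in place of $v$, and one lets $\epsilon\to0$.

(b) Let $G\subset\C^m$ be a bounded convex domain, and let $\phi\le0$ be continuous with compact support in $G$. The largest pluri-subharmonic minorant $P\phi$ of $\phi$ belongs to $\cP_0(G)$ \cite{W}. The measure $(dd^cP\phi)^m$ is carried by $\{P\phi=\phi\}$ \cite{BT2}. It has finite mass, since either $P\phi\equiv0$ or this contact set is compact.

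(c) If $G$ is as in (b), $v,w\in\cP_0(G)$ have finite Monge-Amp\`ere mass, and $w\le v$, then
$$\cE(w)-\cE(v)\le(m+1)\int_G(v-w)(dd^cw)^m.$$
Indeed, integration by parts \cite{C} shows that the left side equals $\sum_{j=0}^m\int_G(v-w)(dd^cw)^j\wedge(dd^cv)^{m-j}$, and that these terms increase with $j$.

(d) If $U\subset G\times\C$ is bounded and open, $G\subset\C^{n-1}$, $u\in\cP(U)$ and $v\in\cP(G)$, then
$$\int_Udd^cu\wedge(dd^cv)^{n-1}=\int_G\Big(\int_{U_{z'}}dd^c_{z_n}u\Big)(dd^cv)^{n-1}.$$
To see this, test against $\chi\in C_c^\infty(U)$ and move $dd^c$ from $u$ to $\chi$. Only the $z_n$-derivatives of $\chi$ contribute, since $(dd^cv)^{n-1}$ has top degree in $z'$. Then integrate by parts in each fibre and let $\chi$ increase to $1$.

We also need Carleman's inequality in the following form.

\begin{lem}\label{plane}
Let $U\subset\C$ be bounded and open, $v\in\cP_0(U)$ and $s>0$. If $K=\{v\le-s\}$ has positive area, then
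$$2s\le\log\frac{|U|}{|K|}\cdot\int_Udd^cv.$$
\end{lem}

\begin{proof}
For $0<\epsilon<s$, the function $g=\min\{(-v-\epsilon)^+,s-\epsilon\}$ is continuous, has compact support in $U$, lies in $W^{1,2}$, and equals $s-\epsilon$ on $K$. By Schwarz symmetrization \cite{Ca,PS}, its Dirichlet integral is at least $4\pi(s-\epsilon)^2/\log(|U|/|K|)$. On the other hand,
$$\int_U|\nabla g|^2=-\int_U\nabla g\cdot\nabla v=2\pi\int_Ug\,dd^cv\le2\pi(s-\epsilon)\int_Udd^cv.$$
Let $\epsilon\to0$.
\end{proof}

In the next two propositions $V$ is any number with $|\Om|\le V$, and $F:[0,V]\to[0,\infty)$ is any non-decreasing function such that
\begin{equation}\label{dom}
\int_E(dd^cu)^n\le F(|E|)\qquad\text{for all open }E\subset\Om.
\end{equation}
A constant $F$ is allowed. For integers $k\ge1$ we put
$$S_k=\sum_{j=0}^{k-1}F(e^{-j}V).$$

\begin{prop}\label{slice}
Let $G\subset\C^{n-1}$ be a bounded convex domain and $\Om\subset G\times\C$ a bounded open set. Let $u\in\cP(\Om)$ satisfy \eqref{dom} and $u>0$ on $\p\Om$. Then for every $k\ge1$ there is $w_k\in\cP_0(G)$ with
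$$
\big|\{z\in\Om:u(z)<w_k(z')\}\big|\le e^{-k}V,\qquad \cE(w_k)\le n2^{n-1}S_k .
$$
\end{prop}

\begin{proof}
The set $K=\{u\le0\}$ is compact in $\Om$, so $|K|<V$. The function $z'\mapsto|K_{z'}|$ is bounded and upper semi-continuous. Hence there is a continuous $b>0$ on $\bar G$ with
$$b(z')\ge|K_{z'}|,\qquad\int_Gb\,d\mu\le V.$$
For $s\le0$ let
$$a(z',s)=|\{u<s\}_{z'}|,\qquad\bar a(z',s)=|\{u\le s\}_{z'}|.$$
As functions of $z'$, the first is lower and the second is upper semi-continuous. For integers $j\ge0$ define
$$\phi_j(z')=\sup\{s\le0:\ a(z',s)\le e^{-j}b(z')\}.$$
These functions are bounded, vanish outside the projection of $K$, and satisfy $0=\phi_0\ge\phi_1\ge\cdots$. Letting $s$ tend to $\phi_j(z')$ from below and from above, we get
\begin{align}
a(z',\phi_j(z'))&\le e^{-j}b(z'),\label{q1}\\
\bar a(z',\phi_j(z'))&\ge e^{-j}b(z')\qquad\text{if }\phi_j(z')<0.\label{q2}
\end{align}

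We check that $\phi_j$ is continuous. If $\phi_j(z_0')<s\le0$, then $a(z',s)>e^{-j}b(z')$ at $z_0'$, hence near $z_0'$. So $\phi_j<s$ near $z'_0$. Now let $s<\phi_j(z_0')$. Either the fibre $\{u\le s\}_{z_0'}$ is empty, or the open set $\{s<u<\phi_j(z'_0)\}_{z_0'}$ is non-empty, by the intermediate value theorem and the boundary condition. In both cases $\bar a(z_0',s)<e^{-j}b(z_0')$, by $b>0$ and \eqref{q1} respectively. This persists near $z_0'$, so $\phi_j\ge s$ there.

Let $w_j=P\phi_j$, as in (b). Then $0=w_0\ge w_1\ge\cdots$, and by \eqref{q1}
\begin{equation}\label{vol}
|\{u<w_j\}|\le\int_Ga(z',\phi_j(z'))\,d\mu\le e^{-j}V.
\end{equation}
To estimate the energy, fix $j$ and set
$$v=\tfrac12(w_j+w_{j+1}),\qquad U=\{z\in\Om:u(z)<v(z')\},\qquad m(z')=\int_{U_{z'}}dd^c_{z_n}u.$$
Then $\bar U\subset K$ and $u=v$ on $\p U$. Also $|U|\le e^{-j}V$, by \eqref{vol}. We claim that
\begin{equation}\label{claim}
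w_j-w_{j+1}\le m\qquad\text{on }\{w_{j+1}=\phi_{j+1}\}.
\end{equation}
Let $z'$ be a point of this set at which $s:=\frac12(w_j-w_{j+1})(z')>0$. Then $\phi_{j+1}(z')<0$. The function $u(z',\cdot)-v(z')$ belongs to $\cP_0(U_{z'})$, and it is at most $-s$ exactly where $u(z',\cdot)\le\phi_{j+1}(z')$. By \eqref{q2} this set has area at least $e^{-j-1}b(z')$. Since $v\le\phi_j$, \eqref{q1} gives $|U_{z'}|\le e^{-j}b(z')$. Lemma \ref{plane} now yields $2s\le m(z')$, which is \eqref{claim}.

We have $(dd^cw_{j+1})^{n-1}\le2^{n-1}(dd^cv)^{n-1}$. Using (c), then (b) with \eqref{claim}, then (d) and (a), we obtain
\begin{align*}
\cE(w_{j+1})-\cE(w_j)&\le n\int_G(w_j-w_{j+1})(dd^cw_{j+1})^{n-1}\\
&\le n2^{n-1}\int_Gm\,(dd^cv)^{n-1}\\
&=n2^{n-1}\int_Udd^cu\wedge(dd^cv)^{n-1}\\
&\le n2^{n-1}\int_U(dd^cu)^n\le n2^{n-1}F(e^{-j}V).
\end{align*}
Summing over $0\le j<k$ completes the proof.
\end{proof}

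\section{The uniform estimate}

We first turn Proposition \ref{slice} into a decay estimate for level sets.

\begin{prop}\label{level}
Let $\Om$ be an open subset of a bounded convex domain $D\subset\C^n$. Let $u\in\cP(\Om)$ with $u\ge0$ on $\p\Om$, and let $\lambda\ge1$.

{\rm(i)} If $n\ge1$ and $\int_\Om(dd^cu)^n\le M$, then
$$\big|\{u<-C_n\lambda M^{\frac1n}\}\big|\le e^{-\lambda}|D|.$$

{\rm(ii)} If $n\ge2$ and \eqref{dom} holds, then for every $k\ge1$
\begin{equation}\label{decay}
\big|\{u<-C_n(\lambda^{n-1}S_k)^{\frac1n}\}\big|\le e^{-k}V+e^{-\lambda}|D|.
\end{equation}
\end{prop}

\begin{proof}
For $n=1$, (i) follows from Lemma \ref{plane} on $\{u<0\}$. In dimension $n\ge2$, (ii) implies (i): take $F\equiv M$, $V=|D|$, and use $\lceil\lambda\rceil+1$ for both parameters $k$ and $\lambda$ in \eqref{decay}. It remains to deduce (ii) in dimension $n$ from (i) in dimension $n-1$.

Replacing $u$ by $u+\epsilon$ and letting $\epsilon\to0$ at the end, we may assume $u>0$ on $\p\Om$. We may also assume $S_k>0$, since otherwise $(dd^cu)^n=0$ and $u\ge0$. Let $G$ be the projection of $D$ to $\C^{n-1}$. For $z_0'\in G$, convexity shows that every fibre of $D$ over $\frac12(z_0'+G)$ has area at least $\frac14|D_{z_0'}|$. Hence
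\begin{equation}\label{fib}
|G|\sup_{z'\in G}|D_{z'}|\le4^n|D|.
\end{equation}

Let $w=w_k$ be given by Proposition \ref{slice}, and put $s=(\lambda^{n-1}S_k)^{1/n}$. Then
$$\int_{\{w<-s\}}(dd^cw)^{n-1}\le\frac{\cE(w)}s\le n2^{n-1}\Big(\frac s\lambda\Big)^{n-1}.$$
Apply (i) to $w+s$ on $\{w<-s\}\subset G$, with $\lambda+n\log4$ in place of $\lambda$. This gives
$$|\{z'\in G: w<-C_ns\}|\le4^{-n}e^{-\lambda}|G|.$$
If $u(z)<-C_ns$, then $u(z)<w(z')$ or $w(z')<-C_ns$. The first condition defines a set of measure at most $e^{-k}V$. By \eqref{fib}, the second defines a subset of $D$ of measure at most $e^{-\lambda}|D|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
We may assume $\inf_{\p\Om}u=0$ and $J<\infty$. Let $V=|\Om|$ and $D=\co\Om$, so that $|D|=e^LV$. The function $F$ in \eqref{IJ} satisfies \eqref{dom}. By concavity $F(t)\ge tF(V)/V$, so $F(V)\le I$ and $F(V)^{1/n}\le J$. Therefore
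\begin{equation}\label{elem}
\sum_{j=0}^\infty F(e^{-j}V)\le F(V)+I\le2I,\qquad I\le F(V)^{1-\frac1n}J\le J^n.
\end{equation}

Put $k_i=2^i(\lceil L\rceil+1)$ for $i\ge0$. We construct levels $s_0\le s_1\le\cdots$ such that $\Om_i=\{u<-s_i\}$ satisfies
\begin{equation}\label{ind}
|\Om_i|\le e^{-k_i}V.
\end{equation}
Apply \eqref{decay} with $k=k_0+1$ and $\lambda=L+k_0+1$. In view of \eqref{elem}, we get \eqref{ind} for $i=0$ with
$$s_0=C_n(1+L)^{1-\frac1n}I^{\frac1n}.$$
Suppose \eqref{ind} holds for some $i$. Apply \eqref{decay} to $u+s_i$ on $\Om_i$, with $e^{-k_i}V$ in place of $V$, with $k=k_i+1$, and with $\lambda=L+2k_i+1\le3k_i$. The sum $S_k$ is now at most $2k_iF(e^{-k_i}V)$, and the right side of \eqref{decay} is $2e^{-2k_i-1}V\le e^{-k_{i+1}}V$. So \eqref{ind} holds for $i+1$ with
$$s_{i+1}-s_i=C_nk_iF(e^{-k_i}V)^{\frac1n}\le2C_n\int_{k_i/2}^{k_i}F(e^{-x}V)^{\frac1n}\,dx.$$
The intervals $(k_i/2,k_i)$ are disjoint, so $s_i\le s_0+2C_nJ$ for all $i$. By \eqref{ind}, the open set $\{u<-s_0-2C_nJ\}$ has measure zero and is therefore empty. Since $I^{1/n}\le J$, this proves \eqref{ue2}.
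\end{proof}

\begin{proof}[Proof of Theorem \ref{Lp}]
Let $N=\|f\|_{L^p}V^{1/p^*}$. H\"older's inequality gives $F(t)\le N(t/V)^{1/p^*}$. Hence $I\le p^*N$ and $J\le np^*N^{1/n}$, and \eqref{ue} follows from \eqref{ue2}.
\end{proof}

The same estimates give the dependence on the domain in the Sobolev inequality of \cite{WWZ1} and in the stability estimate of \cite[Theorem 1.3]{WWZ2}.

\begin{cor}\label{sob}
For every bounded open set $\Om$, $u\in\cP_0(\Om)$ and $1\le q<\infty$,
$$\|u\|_{L^q(\Om)}\le C_n\big[q(q+L)^{n-1}\cE(u)\big]^{\frac1{n+1}}|\Om|^{\frac1q}.$$
\end{cor}

\begin{proof}
Assume $0<\cE(u)<\infty$, and let $s_x=[x(x+L)^{n-1}\cE(u)]^{1/(n+1)}$ for $x\geq 1$. Apply \eqref{decay} to $u+s_k$ on $\{u<-s_k\}$, with $F\equiv\cE(u)/s_k$, $V=|\Om|$, $D=\co\Om$ and $\lambda=k+L$. We get $|\{u<-C_ns_k\}|\le2e^{-k}|\Om|$. Since $s_k\le\max(1,k/q)s_q\le2e^{k/(2q)}s_q$,
$$\int_\Om|u|^q\le\sum_{k\ge1}2e^{1-k}|\Om|(C_ns_k)^q\le2e\,|\Om|\,(2C_ns_q)^q\sum_{k\ge1}e^{-k/2}.$$
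Taking $q$-th roots gives the result.
\end{proof}

\begin{cor}\label{stab}
Let $\Om$ be smooth and strictly pseudo-convex. Let $u,v\in\cP(\Om)$ solve \eqref{cMA} with data $(f,\varphi)$ and $(g,\psi)$, where $f,g\in L^p(\Om)$, $p>1$, and $f\ne g$. Then
$$\|u-v\|_{L^\infty(\Om)}\le\|\varphi-\psi\|_{L^\infty(\p\Om)}+C_n\kappa^{\frac1n}(\kappa+L)^{1-\frac1n}\|f-g\|_{L^1(\Om)}^{\frac1n},$$
where $\kappa=p^*\log\big(e|\Om|^{1/p^*}\|f-g\|_{L^p}/\|f-g\|_{L^1}\big)$.
\end{cor}

\begin{proof}
By \cite{K} there is $w\in\cP_0(\Om)$ with $(dd^cw)^n=|f-g|\,d\mu$. The comparison principle gives
\begin{equation}\label{diff}
|u-v|\le\|\varphi-\psi\|_{L^\infty(\p\Om)}-w.
\end{equation}
Let $\epsilon=\|f-g\|_{L^1}$. For the density $|f-g|$ we have $F(t)\le\min\{\epsilon,\|f-g\|_{L^p}t^{1/p^*}\}$. Hence $I\le\kappa\epsilon$ and $J\le n\kappa\epsilon^{1/n}$. Now apply Theorem \ref{gen} to $w$.
\end{proof}

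\noindent{\bf Remark 3.1.}
If $\Om$ is smooth and strictly pseudo-convex and $J<\infty$, then \eqref{cMA} with $\varphi=0$ has a solution in $\cP_0(\Om)$. Indeed, let $u_j\in\cP_0(\Om)$ be the solution with density $f_j=\min(f,j)$. By dominated convergence, the quantities $I$ and $J$ associated with $f-f_j$ tend to zero. So $u_j$ converges uniformly, by \eqref{diff} and Theorem \ref{gen}.

\section{The lower bound}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume $f^*\not\equiv0$. It suffices to produce one example for each of the two terms in \eqref{low} and take the better one.

For the first term, let $\Om$ be the ball of volume $V$ centered at the origin, and let $f(z)=f^*(|B_{|z|}|)$. A radial pluri-subharmonic function has Monge-Amp\`ere mass $(r\p_ru)^n$ in $B_r$. So the solution is
$$u(z)=-\frac1{2n}\int_{|B_{|z|}|}^VF(t)^{\frac1n}\frac{dt}t,\qquad u(0)=-\frac J{2n}.$$
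Since $I\le J^n$, this already proves \eqref{low} when $\Lambda\le4n\log(n+1)$.

Now suppose $\ell:=\Lambda/n\ge4\log(n+1)$, and define
$$\Om=\{\rho<1\},\qquad\rho(z)=|z_1\cdots z_n|^2+\frac1\ell\log(1+|z|^2).$$
The function $\rho$ is strictly pluri-subharmonic and has positive radial derivative away from the origin. Thus $\Om$ is smooth, star-shaped and strictly pseudo-convex. Also $B_1\subset\Om\subset B_{e^{\ell/2}}$, so $\Om$ lies in a ball of volume $e^\Lambda|\Om|$. The substitution $u(z)\mapsto u(z/R)$ replaces $F(t)$ by $F(R^{-2n}t)$ and leaves $I$, $J$ and ratios of volumes unchanged. We may therefore assume $V=|\Om|$. Using the variables $x_j=\ell-\log|z_j|^2$, we find
\begin{equation}\label{V}
V\le\pi^ne^{n\ell}\int_{\{x_j>0,\ \sum x_j>n\ell\}}e^{-\sum x_j}\,dx=\pi^n\sum_{k=0}^{n-1}\frac{(n\ell)^k}{k!}\le C_n\ell^{n-1}.
\end{equation}

On $\{z_1\cdots z_{n-1}\ne0\}$ put
$$\zeta=z_1\cdots z_n,\qquad y=(\log|z_1|,\dots,\log|z_{n-1}|),$$
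and let
$$Q=\{|\zeta|<\tfrac12,\ |y|<r\},\qquad r=\frac{\ell}{8n}.$$
On $\bar Q$ we have $|z_j|^2\le e^{\ell/4}$ for all $j\le n$, so $\rho\le\frac34$. Hence $\bar Q\subset\Om$. The local coordinates $(\log z_1,\dots,\log z_{n-1},\zeta)$ have Jacobian determinant $1$. Therefore $\zeta$ pushes the Lebesgue measure on $Q$ forward to $\sigma$ times the area measure on $\{|\zeta|<\frac12\}$, where $\sigma$ is a dimensional constant times $r^{n-1}$. By \eqref{V}, $|Q|=\pi\sigma/4\ge c_nV$.

Set $f=f^*(\pi\sigma|\zeta|^2)$ on $Q$. On $\Om\setminus Q$ let $f$ be any function equimeasurable with the restriction of $f^*$ to $(|Q|,V)$. Then $f$ has rearrangement $f^*$. Let $u\in\cP_0(\Om)$ be the solution given by Remark 3.1.

The function
$$g(\zeta)=-\frac12\int_{\pi\sigma|\zeta|^2}^{|Q|}F(t)\frac{dt}t$$
is continuous and subharmonic in the disc, vanishes for $|\zeta|=\frac12$, and satisfies $dd^cg=\sigma f^*(\pi\sigma|\zeta|^2)\,d\mu(\zeta)$. Since $F(\theta t)\ge\theta F(t)$ for $0\le\theta\le1$,
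$$\gamma:=-g(0)\ge\frac{|Q|}{2V}\,I\ge c_nI.$$
For $h>0$ consider
$$v=h\Big(\frac{g(\zeta)}\gamma+\frac{|y|^2}{r^2}\Big)\in\cP(Q).$$
Then $v\ge0\ge u$ on $\p Q$, and $v(1,\dots,1,0)=-h$. In the coordinates above, $v$ is a sum of functions of one variable each. Hence
$$(dd^cv)^n=\frac{n!\,h^n\sigma}{\gamma\,(\pi r^2)^{n-1}}\,f\,d\mu\qquad\text{in }Q.$$
Choose $h$ so that the coefficient equals $1$. The comparison principle gives $u\le v$ in $Q$, and so
$$\|u\|_{L^\infty(\Om)}^n\ge h^n=\frac{\gamma(\pi r^2)^{n-1}}{n!\,\sigma}\ge c_n\Lambda^{n-1}I.$$
This proves \eqref{low}.

Finally, let $f^*$ be the characteristic function of $(0,\tau)$, where $\tau=e^{-p^*}V$. Then $\|f\|_{L^p}V^{1/p^*}=e\tau$, while $I\ge p^*\tau$ and $J\ge p^*\tau^{1/n}$. Thus \eqref{lowp} follows from \eqref{low}.
\end{proof}

\noindent{\bf Remark 4.1.}
The failure of the endpoint can also be seen from a single formula. With $\zeta$ and $y$ as above and $r\geq 1$, let $u=|\zeta|^2+r^{-2}|y|^2-1$ and $\Om=\{u<0\}$. Up to dimensional constants, $|\Om|=r^{n-1}$, the density is the constant $r^{2-2n}$, and $\cE(u)=r^{1-n}$. Moreover $\inf u=-1$, $\|u\|_{L^q}\ge c_n|\Om|^{1/q}$ and $L\le C_nr$. This example shows that the power of $L$ in Corollary \ref{sob} is optimal as well.

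\section{The convex case}

Let $\Om$ be a bounded convex domain. Denote by $\mathcal A$ the set of invertible complex affine maps $T=(T_1,\dots,T_n)$ with $\re T_j>0$ in $\Om$ for all $j$. With $T'$ the linear part of $T$, put
$$\eta_T(z)=|\det T'|^{-2}\prod_{j=1}^n(\re T_j(z))^2,\qquad\eta=\inf_{T\in\mathcal A}\eta_T.$$

\begin{lem}\label{norm}
For each $a\in\Om$ there is $T\in\mathcal A$ such that $T(a)=(1,\dots,1)$, $\eta(a)=\eta_T(a)=|\det T'|^{-2}$, and $T(\Om)$ contains the ball of radius $n^{-1/2}$ about $T(a)$. The function $\eta$ is continuous, and $c_n\eta\le\nu\le\pi^n\eta$ in $\Om$.
\end{lem}

\begin{proof}
Let $X$ be the set of complex linear forms $\xi$ with $\re\xi(z-a)\ge-1$ on $\Om$. It is a compact neighbourhood of $0$. Choose $\xi_1,\dots,\xi_n\in X$ maximizing $|\det(\xi_1,\dots,\xi_n)|$, and set $T_j(z)=1+\xi_j(z-a)$. The function $\eta_T$ does not change when a component of $T$ is multiplied by a positive number or shifted by an imaginary constant. Hence this $T$ attains the infimum $\eta(a)$.

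By Cramer's rule, each $\xi\in X$ equals $\sum t_j\xi_j$ with $|t_j|\le1$. So if $|T(z)-T(a)|<n^{-1/2}$, then $|\xi(z-a)|<1$ for all $\xi\in X$, and $z\in\Om$ by the separation theorem. This also gives $\nu(a)\ge c_n\eta(a)$. Conversely, $T$ maps any complex ellipsoid in $\Om$ centered at $a$ into the unit polydisc about $T(a)$. Thus $\nu(a)\le\pi^n\eta(a)$. Finally, $\eta^{1/(2n)}$ is an infimum of positive concave functions, so it is concave and continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Fix $\delta$ with $0<\delta\le\frac1{np^*}$ and $\delta<\frac1{2n}$. In this proof $C$ and $c$ depend only on $n,p,\delta$. We show that
\begin{equation}\label{cv3}
-u(z)\le C\|f\|_{L^p}^{\frac1n}\,\nu(\Om)^{\frac1{np^*}-\delta}\,\nu(z)^\delta .
\end{equation}
The choice $\delta=\frac1{3np^*}$ then gives \eqref{cv1}. For $p<2$, the choice $\delta=\frac1{np^*}$ gives \eqref{cv2}.

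Assume $u\not\equiv0$, and let $0<\epsilon<\|u\|_{L^\infty}$. The set $\{u\le-\epsilon\}$ is compact in $\Om$, so $-(u+\epsilon)/\eta^\delta$ attains a maximum $A>0$ at some $a\in\Om$. Take $T$ from Lemma \ref{norm} and use the coordinates $w=T(z)-T(a)$. Then
$$u+\epsilon\ge-A\eta_T^\delta=A\eta(a)^\delta\,\Psi(w),\qquad\Psi(w)=-\prod_{j=1}^n(1+\re w_j)^{2\delta},$$
with equality at $w=0$. The Hessian of $\Psi$ in the variables $\re w_j$ at $0$ has least eigenvalue $2\delta(1-2n\delta)>0$. So $\Psi$ is strictly pluri-subharmonic at $0$. By Taylor's formula there are a pluri-harmonic polynomial $H$ and a radius $r<n^{-1/2}$, depending only on $n$ and $\delta$, such that
$$H(0)=\Psi(0),\qquad\Psi\ge H+c|w|^2\quad\text{for }|w|\le r.$$

The ellipsoid $E=\{z:|w|<r\}$ is relatively compact in $\Om$, with $|E|\le C\eta(a)$ and $L(E)=0$. The function $u+\epsilon-A\eta(a)^\delta H$ has the same Monge-Amp\`ere measure as $u$. It vanishes at $a$ and is at least $cr^2A\eta(a)^\delta$ on $\p E$. Theorem \ref{Lp} on $E$ gives
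$$A\eta(a)^\delta\le C\|f\|_{L^p}^{\frac1n}\,\eta(a)^{\frac1{np^*}}.$$
By Lemma \ref{norm}, $A\le C\|f\|_{L^p}^{1/n}\nu(\Om)^{\frac1{np^*}-\delta}$. Letting $\epsilon\to0$ proves \eqref{cv3}.

For the reverse inequalities, let $E\subset\Om$ be a complex ellipsoid centered at $z$ with $|E|\ge\frac12\nu(z)$, and let $E'$ be the concentric ellipsoid scaled by $\frac12$. Choose a continuous $f$ with $0\le f\le1$, $f=1$ on $E'$, and compact support in $E$. Since $\Om$ is hyperconvex, there is a solution $u\in\cP_0(\Om)$ \cite{B96}. Comparison with the quadratic solution on $E'$ gives
$$|u(z)|\ge\tfrac12|E'|^{\frac1n}\ge c_n\|f\|_{L^p}^{\frac1n}\,\nu(z)^{\frac1{np^*}}.$$
Taking $z$ with $\nu(z)\ge\frac12\nu(\Om)$ reverses \eqref{cv1} as well.
\end{proof}

\noindent{\bf Remark 5.1.}
Estimate \eqref{cv2} does not extend to $p>2$. In the unit polydisc, $\nu(t,\dots,t)\le\pi^n(1-t)^{2n}$ for $0<t<1$, so \eqref{cv2} would give $|u(t,\dots,t)|=O((1-t)^{2/p^*})$. For $p>2$ and $f\not\equiv0$ this contradicts Hopf's lemma on the diagonal disc. We leave the case $p=2$ of \eqref{cv2} open.

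\begin{thebibliography}{ACKPZ}

\bibitem[ACKPZ]{ACKPZ} P. \AA hag, U. Cegrell, S. Ko\l odziej, H. H. Pham and A. Zeriahi, Partial pluricomplex energy and integrability exponents of plurisubharmonic functions, Adv. Math. 222 (2009), 2036--2058.

\bibitem[BT1]{BT1} E. Bedford and B. A. Taylor, The Dirichlet problem for a complex Monge-Amp\`ere equation, Invent. Math. 37 (1976), 1--44.

\bibitem[BT2]{BT2} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.

\bibitem[BB1]{BB1} R. J. Berman and B. Berndtsson, Symmetrization of plurisubharmonic and convex functions, Indiana Univ. Math. J. 63 (2014), 345--365.

\bibitem[BB2]{BB2} R. J. Berman and B. Berndtsson, Moser-Trudinger type inequalities for complex Monge-Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale'', Ann. Fac. Sci. Toulouse Math. 31 (2022), 595--645.

\bibitem[B1]{B96} Z. B\l ocki, The complex Monge-Amp\`ere operator in hyperconvex domains, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 23 (1996), 721--747.

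\bibitem[B2]{B05} Z. B\l ocki, On uniform estimate in Calabi-Yau theorem, Sci. China Ser. A 48 (2005), suppl., 244--247.

\bibitem[Ca]{Ca} T. Carleman, \"Uber ein Minimalproblem der mathematischen Physik, Math. Z. 1 (1918), 208--212.

\bibitem[Ce]{C} U. Cegrell, The general definition of the complex Monge-Amp\`ere operator, Ann. Inst. Fourier 54 (2004), 159--179.

\bibitem[CP]{CP} U. Cegrell and L. Persson, The Dirichlet problem for the complex Monge-Amp\`ere operator: stability in $L^2$, Michigan Math. J. 39 (1992), 145--151.

\bibitem[CW]{CW} K.-S. Chou and X.-J. Wang, A variational theory of the Hessian equation, Comm. Pure Appl. Math. 54 (2001), 1029--1064.

\bibitem[DWWZ]{DWWZ} J. Deng, J. Wang, X.-J. Wang and B. Zhou, Moser-Trudinger inequalities and the complex Monge-Amp\`ere mean field equation, arXiv:2611.22876.

\bibitem[DGL]{DGL} E. Di Nezza, V. Guedj and C. H. Lu, Finite entropy vs finite energy, Comment. Math. Helv. 96 (2021), 389--419.

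\bibitem[F]{F} S. Frankel, Applications of affine geometry to geometric function theory in several complex variables, I, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991, 183--208.

\bibitem[GPT]{GPT} B. Guo, D. H. Phong and F. Tong, On $L^\infty$ estimates for complex Monge-Amp\`ere equations, Ann. of Math. 198 (2023), 393--418.

\bibitem[K]{K} S. Ko\l odziej, The complex Monge-Amp\`ere equation, Acta Math. 180 (1998), 69--117.

\bibitem[PS]{PS} G. P\'olya and G. Szeg\H o, Isoperimetric Inequalities in Mathematical Physics, Princeton Univ. Press, 1951.

\bibitem[T]{T} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 3 (1976), 697--718.

\bibitem[W]{W} J. B. Walsh, Continuity of envelopes of plurisubharmonic functions, J. Math. Mech. 18 (1968), 143--148.

\bibitem[WWZ1]{WWZ1} J. Wang, X.-J. Wang and B. Zhou, Moser-Trudinger inequality for the complex Monge-Amp\`ere equation, J. Funct. Anal. 279 (2020), 108765.

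\bibitem[WWZ2]{WWZ2} J. Wang, X.-J. Wang and B. Zhou, A priori estimate for the complex Monge-Amp\`ere equation, arXiv:2003.06059.

\end{thebibliography}

\end{document}
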